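\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\ON}{\mathbb{O}(N)}
\newcommand{\SON}{\mathbb{SO}(N)}
\newcommand{\T}{\intercal}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
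\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\title{Universality at all temperatures\\ for spin glass models with structured disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Haar matrix in a rotationally invariant spin glass can be replaced by a highly structured matrix without changing the asymptotic free energy or ground state energy. This holds at every temperature, for every distribution of the spins in a ball and for every Lipschitz Hamiltonian. We give two sufficient conditions. The first is verified by products of $\ell$ Hadamard or sine matrices separated by random signs, which turn out to be universal if and only if $\ell\to\infty$, however slowly. The second asks only that the moments of degree slightly more than linear in the dimension be dominated by those of the Haar measure, and this degree is optimal. As applications, we obtain the Parisi formula for couplings generated by barely more than a linear number of random bits, and the universality of the mutual information of Lipschitz channels with Gaussian noise and arbitrary priors.
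\end{abstract}

\section{Introduction}

Mean-field spin glasses are the reference models for high-dimensional random landscapes, and many problems of inference and optimisation are instances of them. When the couplings are independent, their thermodynamics is known to be robust. The Parisi formula \cite{guerra,talagrand06} was proved for normal couplings, and Lindeberg-type arguments extend it to general independent ones \cite{carmonahu,chatterjee,sawhneysellke}.

The matrices met in practice seldom have independent entries, and the standard way of modelling them is to keep their spectrum and draw their eigenvectors from the Haar measure. Marinari, Parisi and Ritort \cite{mpr} introduced this substitution to study a model with couplings given by the sine transform (see also \cite{parisipotters}). The resulting \emph{rotationally invariant} models are now fairly well understood. Barbier and S\'aenz \cite{barbiersaenz} obtained the high-temperature marginals of the spherical one by the cavity method. The Ising one was solved at high temperature in \cite{bhattacharyasen,fanwu,fanetal}, and a formula valid at all temperatures appears in the recent preprint \cite{openai}. Much less is known about the substitution itself. It has been justified for spectra \cite{andersonfarrell}, for first-order algorithms \cite{dudejalusen,wangzhongfan,gorini} and for convex estimators \cite{dudejasenlu}. These results concern quantities that can be approximated by boundedly many matrix-vector products, and they give no access to a glassy Gibbs measure. At low temperature the substitution can in fact fail: for special sizes the sine model has a crystalline ground state \cite{mpr,parisipotters}.

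In this paper we justify the substitution at all temperatures for two families of structured matrices. The first consists of the products $U_\ell D_\ell\cdots U_1D_1$ of Hadamard-like matrices and diagonal matrices of random signs. We show that they have the same free energy as a Haar matrix, for all models, exactly when $\ell\to\infty$. The second consists of the matrices whose moments of degree $k\gg N$ are comparable with the Haar ones, where $N$ is the dimension. It includes all orthogonal designs of such degree. We assume no convexity, no replica symmetry and no product structure of the spins, and we use no formula for the limit. To our knowledge, these are the first universality results for structured eigenvectors that reach phases with broken replica symmetry.

The proof for the first family carries further the programme of \cite{barbiersaenz} of using the cavity method for correlated disorder. Our cavity variable is a single sign of the disorder. Flipping it produces an exchangeable pair, which we combine with the heat flow on the orthogonal group, in the spirit of Stein's method on compact groups \cite{chatterjeemeckes,fulman}. The matrices themselves come from fast dimension reduction \cite{ailonchazelle,ailonliberty,ailonrauhut}, and their action on a fixed vector is compared with a uniform rotation in \cite{zilcamendelson}. We need a normal approximation that holds for all vectors at once. A statement of this kind, for parallel transforms with normal diagonals, is in \cite{cherapanamjerinelson}. Ours uses Maurey's empirical method as in \cite{rudelsonvershynin}. The proof for the second family is inspired by the polynomials used to show that bounded independence fools Boolean formulas \cite{bazzi,razborov,braverman}.

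\section{Description of the model and notation}\label{sec:setting}

We write $\|\cdot\|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|\cdot\|_\op$ for the operator norm. The letter $Q$ always denotes a Haar element of the orthogonal group $\ON$. The dimension $N$ may tend to infinity along any subsequence.

\begin{definition}[Models]
Let $r\geq1$ be an integer, $L\geq1$ and $B_N:=\{\sigma\in\R^{N\times r}:\|\sigma\|\leq\sqrt N\}$. An \emph{$(r,L)$-model} consists of a probability measure $P$ on $B_N$ and a bounded measurable function $H:B_N\times B_N\to\R$ such that
\[
|H(\sigma,y)-H(\sigma,y')|\leq L\sqrt N\,\|y-y'\|\qquad\text{for all }\sigma,y,y'\in B_N .
\]
Its \emph{free energy} and \emph{ground state energy} in the disorder $O\in\ON$ are
\[
f_N(O):=\frac1N\ln\int e^{H(\sigma,O\sigma)}P(d\sigma),\qquad f_N^{\max}(O):=\frac1N\sup_{\sigma\in\operatorname{supp}P}H(\sigma,O\sigma).
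\]
The corresponding Gibbs mean is denoted by $\langle\cdot\rangle_O$.
\end{definition}

The inverse temperature is absorbed in $H$, so it only affects $L$. The basic example is $r=1$ and $H(\sigma,y)=\theta\, y^\T\Lambda y/2$, with $\Lambda$ diagonal and bounded. This is the spin glass with couplings $J=O^\T\Lambda O$. Vector spins, coupled replicas with constrained overlaps and perceptrons with Lipschitz potentials also fit the definition.

\begin{definition}[Haar class]
A sequence of random matrices $O=O^{(N)}\in\ON$ belongs to the \emph{Haar class} if, for all $r$ and $L$,
\[
\lim_{N\to\infty}\ \sup_{(r,L)\text{-models}}\Big(\E\big|f_N(O)-\E f_N(Q)\big|+\E\big|f_N^{\max}(O)-\E f_N^{\max}(Q)\big|\Big)=0 .
\]
\end{definition}

Let $\ell=\ell_N\geq1$, let $U_1,\dots,U_\ell\in\ON$ be deterministic, and let $D_1,\dots,D_\ell$ be diagonal matrices of independent uniform signs. We set $O_0:=I$ and
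\begin{equation}\label{eq:fast}
O_j:=U_jD_j\cdots U_1D_1 ,
\end{equation}
and we call $O_\ell$ a \emph{fast rotation of depth $\ell$}. The deterministic factors are subject to the following condition.

\begin{hypothesis}[Flatness]\label{hyp:flat}
There are a constant $\kappa\geq1$ and a sequence $\zeta_N\to0$ such that every $U\in\{U_1,\dots,U_\ell\}$ satisfies $\max_{i,k}|U_{ki}|\leq\kappa/\sqrt N$ and $\|(U_{ki}^2-1/N)_{k,i\leq N}\|_\op\leq\zeta_N$.
\end{hypothesis}

Normalised Hadamard matrices satisfy it with $\kappa=1$ and $\zeta_N=0$. The sine matrix $U_{ki}=2(2N+1)^{-1/2}\sin(2\pi ki/(2N+1))$ of \cite{mpr} satisfies it with $\kappa=\sqrt2$ and $\zeta_N$ of order $N^{-1/2}$, because $(\cos(4\pi ki/(2N+1)))_{k,i}$ is the real part of a submatrix of a Fourier matrix. With Walsh--Hadamard or sine factors, $O_\ell$ can be applied to a vector in order $\ell N\ln N$ operations.

The constants $C,c>0$ may change from line to line. They depend only on $r$, $L$ and $\kappa$.

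\section{Main results and applications to spin glasses and inference}\label{sec:main}

Our first main result determines which fast rotations are in the Haar class.

\begin{theorem}[Universality of fast rotations]\label{thm:fast}
Under Hypothesis \ref{hyp:flat}, a fast rotation of depth $\ell_N$ belongs to the Haar class if and only if $\ell_N\to\infty$.
\end{theorem}

No growth rate is required. Hence, for given $r$, $L$ and a given accuracy, a depth independent of $N$ is enough. A fast rotation uses $\ell N$ random bits, whereas $Q$ has order $N^2$ degrees of freedom. This cannot be improved: the proof shows that no matrix generated by a bounded number of bits per spin is in the Haar class.

The theorem follows from a criterion that involves only one reflection of the disorder.

\begin{theorem}[Cavity criterion]\label{thm:cavity}
Let $O\in\ON$ be random. Suppose that there is a random $g\in\R^N$ on the same probability space, with $\|g\|^2=N$, such that for $R:=I-2gg^\T/N$:
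\begin{enumerate}
\item[(a)] $(OR,g)$ has the same law as $(O,g)$;
\item[(b)] $\E[gg^\T\,|\,O]=I$;
\item[(c)] for every $M>0$, $\ \E\sup_{\|x\|\leq M}\big|\E[e^{\mathrm{i}g\cdot x}\,|\,O]-e^{-\|x\|^2/2}\big|\to0$ as $N\to\infty$.
\end{enumerate}
Then $O$ belongs to the Haar class.
\end{theorem}

Since the Hamiltonian is arbitrary, universality passes to observables of the Gibbs measure. These include the energy and the sample means of Lipschitz functions of the coordinates of $\sigma$ and $O\sigma$.

\begin{corollary}[Gibbs observables]
Let $O$ be in the Haar class, and for each $N$ let $(P,H)$ and $(P,\Psi)$ be $(r,L)$-models. Let $f_{N,\lambda}$ be the free energy of $H+\lambda\Psi$. Suppose that $\E f_{N,\lambda}(Q)\to\phi(\lambda)$ for $\lambda$ near $0$, with $\phi$ differentiable at $0$. Then $\E\langle\one\{|\Psi(\sigma,O\sigma)/N-\phi'(0)|>\eps\}\rangle_O\to0$ for every $\eps>0$.
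\end{corollary}

Indeed, for $\lambda>0$ the Gibbs probability of the upper deviation is at most $\exp N(f_{N,\lambda}(O)-f_{N,0}(O)-\lambda\phi'(0)-\lambda\eps)$. This vanishes in probability if $\lambda$ is small. The lower deviation is symmetric.

\paragraph{Application to Ising spin glasses.} Let $P$ be uniform on $\{\pm1\}^N$ and consider the Hamiltonian $\theta\,\sigma^\T O^\T\Lambda O\sigma/2+h\cdot\sigma$, where $\theta\in\R$, $h\in\R^N$ and $\|\Lambda\|_\op$ is bounded. For $O$ in the Haar class, the free energy and ground state energy differ from those of the rotationally invariant model by a term that vanishes in $L^1$. Every limit formula for that model, such as those of \cite{fanwu,fanetal,openai}, therefore holds for fast rotations of diverging depth. Eigenvalues $\pm1$ give the random orthogonal model of \cite{mpr}.

For a classical example, let $\Lambda$ list the quantiles of the semicircle law. A GOE matrix can be written as $Q^\T\hat\Lambda Q$, with $\hat\Lambda$ independent of $Q$ and $\E\|\hat\Lambda-\Lambda\|_\op\to0$. So for a constant field and every $\theta$, the free energy with couplings $O_\ell^\T\Lambda O_\ell$ converges in $L^1$ to the Parisi formula of the Sherrington--Kirkpatrick model \cite{talagrand06}, as soon as $\ell_N\to\infty$.

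\medskip
The second main result assumes no structure on the disorder, only bounds on its moments.

\begin{theorem}[Universality from moments]\label{thm:moments}
Let $k_N/N\to\infty$ and $\eps_N\to0$. Suppose that the random matrix $O\in\ON$ satisfies
\begin{equation}\label{eq:dom}
\E\,p(O)^2\leq e^{\eps_NN}\,\E\,p(Q)^2
\end{equation}
for all real polynomials $p$ of degree at most $k_N$ in the entries. Then $O$ belongs to the Haar class.
\end{theorem}

In particular, this applies to every orthogonal design of degree $2k_N$, that is, every law with the same moments as $Q$ up to that degree. Moments of degree proportional to $N$ are what is needed to compute the annealed partition function of finitely many replicas. The theorem says that this information already determines the quenched free energy.

\begin{remark}[Optimality of the degree]
The conclusion fails whenever $k=k_N=o(N)$. Let $O$ be Haar conditioned on $Oe_1=e_1$. The model with $P=\delta_{\sqrt Ne_1}$ and $H(\sigma,y)=\sqrt Ny_1$ shows that $O$ is not in the Haar class. If $p$ has degree at most $k$, then $u(y):=\E[p(Q)^2\,|\,Qe_1=y]$ is a non-negative combination of spherical harmonics of degree at most $2k$. These span a rotation-invariant space of dimension $d\leq\binom{N+2k}{N}=e^{o(N)}$. Hence $\|u\|_\infty^2\leq d\|u\|_{L^2}^2\leq d\|u\|_\infty\|u\|_{L^1}$, which gives \eqref{eq:dom}.
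\end{remark}

\paragraph{Further application to Bayesian inference.} Let $x_*$ have any law $P_0$ on the ball of radius $\sqrt N$ in $\R^N$. One observes $O$ and $y=\psi(Ox_*)+z$. Here $\psi:\R^N\to\R^n$ is $L$-Lipschitz, $n\leq N$, $z$ is standard normal, and $x_*,z,O$ are independent. With $\Delta(x):=\psi(Ox_*)-\psi(Ox)$, the mutual information is
\[
I(x_*;y\,|\,O)=-\E\ln\int\exp\big(-\tfrac12\|\Delta(x)\|^2-z\cdot\Delta(x)\big)P_0(dx).
\]
For fixed $x_*$ and $\|z\|\leq2\sqrt N$, the integral is the partition function of a $(2,C)$-model with $\sigma=(x,x_*)/\sqrt2$. Larger $z$ contribute $o(N)$, since the exponent is at most $C(N+\sqrt N\|z\|)$ in absolute value. So every $O$ in the Haar class has the same mutual information as $Q$ up to $o(N)$. This holds at every signal-to-noise ratio, and the prior need not be a product measure.

\begin{remark}[Scope]
We do not obtain a rate in $\ell$. The necessity of $\ell\to\infty$ concerns the class of all models. Whether a fixed depth suffices for the Ising model alone is not decided here, and neither is the behaviour of the deterministic sine model.
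\end{remark}

\section{Technical results}\label{sec:technical}

The first two subsections are used for all the theorems. The last two serve only to check condition (c) for fast rotations.

\subsection{Reduction to linear Hamiltonians}

Let $\cF(r,L)$ be the set of functions on $\ON$ of the form
\begin{equation}\label{eq:linear}
F=\frac1N\ln Z,\qquad Z(O)=\sum_{\tau\in\cT}e^{N(E_\tau(O)+b_\tau)},\qquad E_\tau(O)=\Tr(Y_\tau^\T OX_\tau),
\end{equation}
where $1\leq|\cT|\leq e^{LN}$, $b_\tau\in\R$, and $X_\tau,Y_\tau\in\R^{N\times r}$ have norm at most $L$. Note that $|E_\tau|\leq L^2$, that $F$ is $L^2$-Lipschitz for the operator norm, and that $\cF(r,L)$ is stable under $F\mapsto F(\cdot\,W)$ for $W\in\ON$.

\begin{lemma}[Linearisation]\label{lem:linear}
If $\sup_{F\in\cF(r,L)}\E|F(O)-\E F(Q)|\to0$ for all $r,L$, then $O$ is in the Haar class.
\end{lemma}
\begin{proof}
Fix $\eps>0$ and an $(r,L)$-model. Put $h(X,Y):=H(\sqrt NX,\sqrt NY)/N$, and extend it to all $Y$ by projecting $Y$ on the unit ball. It is $L$-Lipschitz in $Y$. Let $a\geq2r$, let $G\in\R^{N\times r}$ be standard normal, and set $\tilde Y:=OX+G/\sqrt{aN}$ for $\|X\|\leq1$. Then
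\[
\tfrac12e^{-NL\sqrt{2r/a}}\leq e^{-Nh(X,OX)}\,\E_G\big[e^{Nh(X,\tilde Y)}\one\{\|\tilde Y\|\leq2\}\big]\leq e^{NL\sqrt{r/a}+NL^2/(2a)} .
\]
The lower bound uses $\proba(\|G\|^2\leq2rN)\geq1/2$, and the upper bound uses Gaussian concentration for $\|G\|$. The density of $\tilde Y$ at $Y$ depends on $O$ only through the factor $\exp(Na\Tr Y^\T OX)$. So, for $a$ and $N$ large, $f_N(O)$ is uniformly within $\eps$ of $N^{-1}\ln\int\exp(Na\Tr Y^\T OX)\,\mu(dX,dY)$, where $\mu$ is a finite measure on $\{\|X\|\leq1,\|Y\|\leq2\}$ that does not depend on $O$. Moving each $(X,Y)$ to the nearest point of an $\eps/(3a)$-net changes this by at most $\eps$. The result is in $\cF(r,L')$, with $L'$ depending only on $r,L,\eps$.

For the ground state energy, use
\[
0\leq\sup_{\|Y\|\leq2}\big(h(X,Y)-\tfrac a2\|Y-OX\|^2\big)-h(X,OX)\leq\frac{L^2}{2a}
\]
and the same net. Then $f_N^{\max}$ is within $2\eps$ of a function $\max_{\tau}(E_\tau+b_\tau)$ with at most $e^{L'N}$ terms. This maximum is within $L'/\beta$ of $F/\beta$ for some $F\in\cF(r,\beta L')$, and $\beta\geq1$ can be taken large.
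\end{proof}

\subsection{Haar measure and heat flow}

For $i<j$ let $\Omega_{ij}:=e_ie_j^\T-e_je_i^\T$ and $\partial_{ij}f(O):=\frac{d}{du}f(Oe^{u\Omega_{ij}})|_{u=0}$. The operator $\cL:=N^{-1}\sum_{i<j}\partial_{ij}^2$ is $2/N$ times the Laplacian for the Frobenius metric, and it commutes with left and right translations. Let $W_t$ be the diffusion on $\SON$ with generator $\cL$ and $W_0=I$. Its semigroup $P_tf(O)=\E f(OW_t)$ is self-adjoint in $L^2(\ON)$. Let $Q^+$ be a Haar element of $\SON$.

For $F$ as in \eqref{eq:linear} we write $\pi$ for the Gibbs measure on $\cT$ at $O$, and
\[
A_\tau:=O^\T Y_\tau X_\tau^\T,\qquad B_\tau:=A_\tau-A_\tau^\T .
\]
Then $E_\tau(OW)=\Tr(A_\tau^\T W)$, so $\partial_{ij}E_\tau=(B_\tau)_{ij}$. As $\sum_{i<j}\Omega_{ij}^2=-(N-1)I$, we get
\begin{equation}\label{eq:LF}
\cL F=-\Big(1-\frac1N\Big)\pi(\Tr A_\tau)+\frac14\,\pi^{\otimes2}\big(\|B_\tau-B_{\tau'}\|^2\big).
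\end{equation}

\begin{lemma}[Properties of the flow]\label{lem:flow}
Let $N\geq4$, $F\in\cF(r,L)$, $\lambda\in\R$ and $t\geq0$.
\begin{enumerate}
\item[(i)] $\E\exp(\lambda N(F(Q)-\E F(Q)))\leq\exp(C\lambda^2N+C|\lambda|)$.
\item[(ii)] $W_t$ and $Q^+$ can be coupled so that $\lim_{t\to\infty}\limsup_{N\to\infty}\E\|W_t-Q^+\|_\op=0$.
\item[(iii)] $P_te^{\lambda NE_\tau}\leq e^{CtN(|\lambda|+\lambda^2)}e^{\lambda NE_\tau}$.
\item[(iv)] If $|f|\leq1$ and $k\geq1$, then $P_tf$ is within $e^{-tk/4}$ in $L^2(\ON)$ of a polynomial of degree at most $k+N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use that $\SON$ has Ricci curvature $(N-2)/4$, that Lipschitz functions on either component of $\ON$ are consequently sub-Gaussian with variance of order $1/N$, and that $\E|N^{-1}\Tr(Q^+)^k|\to0$ for each $k\geq1$ (see \cite{meckes}).

$(i)$ It remains to show that the means of $F$ on the two components differ by at most $C/N$. Let $R=I-2vv^\T$ with $v$ uniform on the unit sphere. Jensen's inequality gives $\E_vF(OR)\geq F(O)-2\pi(\Tr A_\tau)/N\geq F(O)-2L^2/N$. Now average over $O$ in each component.

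$(ii)$ Under a curvature bound $K$, the heat semigroup at time $u$ contracts the $1$-Wasserstein distance by $e^{-Ku}$ \cite{vonrenessesturm}. The diameter of $\SON$ is at most $C\sqrt N$, so some coupling has $\E\|W_t-Q^+\|\leq C\sqrt Ne^{-t/4}$. Thus $\limsup_N\E|N^{-1}\Tr W_t^k|\leq Cke^{-t/4}$. By the Erd\H{o}s--Tur\'an inequality, the ordered rotation angles $0\leq\vartheta_1\leq\dots\leq\vartheta_{\lfloor N/2\rfloor}$ of $W_t$ are uniformly close to equally spaced points of the half circle, in $L^1$, as $N\to\infty$ and then $t\to\infty$. The same holds for $Q^+$. Both laws are invariant under conjugation by $\ON$. So each matrix can be realised as the block rotation with its own angles, conjugated by an independent Haar matrix. Using the same Haar matrix for both gives the coupling.

$(iii)$ We have $|\cL E_\tau|\leq C$ and $\sum_{i<j}(\partial_{ij}E_\tau)^2\leq C$. Hence $\cL e^{\lambda NE_\tau}\leq CN(|\lambda|+\lambda^2)e^{\lambda NE_\tau}$, and Gronwall's inequality applies.

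$(iv)$ Consider the irreducible representation of $\SON$ with highest weight $(\mu_i)_{i\leq N/2}$, and let $|\mu|:=\sum_i|\mu_i|$. Its matrix coefficients are polynomials of degree $|\mu|$, and they are eigenfunctions of $-N\cL$ with eigenvalue $\sum_i\mu_i(\mu_i+N-2i)$ \cite{goodmanwallach}. Since $|\mu_i|$ is non-increasing, Chebyshev's sum inequality shows that this eigenvalue is at least $|\mu|(N/2-1)\geq|\mu|N/4$. By the Peter--Weyl theorem, degree $k$ suffices on $\SON$, and by translation also on the other component. Glue the two polynomials using $(1\pm\det O)/2$.
\end{proof}

\subsection{An uncertainty principle for three flat matrices}

For $1\leq s\leq N$, let $\|x\|_{(s)}$ be the largest Euclidean norm of a restriction of $x$ to at most $s$ coordinates. For a matrix $W$, let $\|W\|_{(s,s)}$ be the supremum of $a\cdot Wb$ over unit vectors $a,b$ with at most $s$ non-zero entries. Let $[x]_t$ be the vector obtained by clipping the entries of $x$ to $[-t/\sqrt N,t/\sqrt N]$, and let
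\[
\cB(\lambda):=\{y\in\R^N:\|y\|\leq1,\ \|y\|_1\leq\lambda\sqrt N\}.
\]
If $\|x\|\leq1$, then $x-[x]_t$ has at most $N/t^2$ non-zero entries and belongs to $\cB(1/t)$.

In this subsection $U,V,U_j$ are orthogonal matrices with entries bounded by $\kappa/\sqrt N$, and $D,D_j$ are independent diagonal matrices of uniform signs. We use Talagrand's inequality \cite{talagrand88,ledoux}: if $d$ is uniform on $\{\pm1\}^N$ and $A\subseteq\R^N$ is convex, then
\begin{equation}\label{eq:talagrand}
\proba(d\in A)\,\proba(\dist(d,A)\geq u)\leq e^{-u^2/16}\qquad(u\geq0).
\end{equation}

\begin{proposition}[Uncertainty principle]\label{prop:up}
For $1\leq s\leq N$, $\ \E\|U_3D_3U_2D_2U_1\|_{(s,s)}\leq C(s/N)^{1/120}$.
\end{proposition}

It is essential that no power of $\ln N$ appears, since this is what lets the depth grow arbitrarily slowly. The proof builds a convex set of small entropy. One random diagonal spreads out all its unit vectors at once, while vectors with little correlation with it interact only through their small entries.

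For an integer $K\geq2$ and $0\leq n\leq\lceil\log_2N\rceil$, put $s_n:=\lceil2^{-n}N\rceil$ and $\eta_n:=(K+n)^{-2}$. We call a set containing $0$ \emph{$K$-thin} if, for each such $n$, it can be partitioned into at most $\exp(\eta_n^2s_n)$ pieces of diameter at most $\eta_n$ for $\|\cdot\|_{(s_n)}$.

\begin{lemma}[Thin sets are spread out]\label{lem:spread}
If $\mathcal Z$ is a $K$-thin subset of the unit ball, then
\[
\E\sup_{z\in\mathcal Z}\|UDz\|_{(s)}\leq C\big((s/N)^{1/4}+K^{-1/2}\big).
\]
\end{lemma}
\begin{proof}
Define the closed convex sets $\cK(a):=\{\xi:N^{-1}\sum_k\cosh(\sqrt N\xi_k/\kappa)\leq e^a\}$. If $\xi\in\cK(a)$ and $w$ are fixed, the mean of $N^{-1}\sum_k\cosh(\sqrt N(\xi+UDw)_k/\kappa)$ is at most $e^{a+\|w\|^2/2}$. For $0<\eta\leq1$, Markov's inequality then shows that $\xi+UDw\in\cK(a+\|w\|^2/2+\eta)$ with probability at least $\eta/2$. By \eqref{eq:talagrand},
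\begin{equation}\label{eq:onestep}
\proba\Big(\dist\big(\xi+UDw,\ \cK(a+\|w\|^2/2+\eta)\big)>u\|w\|_\infty\Big)\leq\frac2\eta\,e^{-u^2/16}.
\end{equation}

Let $n_1$ be the first $n$ with $\eta_n^2s_n<1/2$. It exists because the last $s_n$ is $1$. The partition at level $n_1$ has a single piece. For $n\leq n_1$ choose a point in each piece, choosing $0$ at level $n_1$, and let $z_n$ be the point representing $z$. Let $S_n$ index the $s_n$ entries of $z_n$ of largest modulus, with a fixed rule for ties. As $S_0$ contains all indices, the sets $I_n:=S_n\setminus\bigcup_{n<m\leq n_1}S_m$ form a partition. For $n<n_1$ let $w_n$ be the restriction of $z_{n+1}$ to $I_n$. Since $I_n$ is disjoint from $S_{n+1}$ and $|I_n|\leq s_n\leq2s_{n+1}$,
\[
\|w_n\|_\infty\leq(2/s_n)^{1/2},\qquad\|w_n-z\one_{I_n}\|\leq2\eta_n,\qquad\|z\one_{I_{n_1}}\|\leq\eta_{n_1}.
\]
Hence $\|z-\sum_nw_n\|\leq C/K$ and $\sum_n\|w_n\|^2\leq C$. The family $(w_m,I_m)_{m\geq n}$ is determined by $(z_m)_{m\geq n}$, which takes at most $\exp(4\eta_n^2s_n)$ values.

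Set $\xi_{n_1}:=0$. For $n<n_1$ let $\xi_n$ be the projection of $\xi_{n+1}+UDw_n$ on $\cK(a_n)$, where $a_n:=\sum_{n\leq m<n_1}(\|w_m\|^2/2+\eta_m)$, and let $\rho_n$ be the distance moved. The vector $\xi_{n+1}$ does not depend on the signs in $I_n$, so \eqref{eq:onestep} applies conditionally on it. A union bound over $(z_m)_{m\geq n}$, together with $s_n^{-1}\leq2\eta_n^2$, gives
\[
\E\sup_z\rho_n\leq Cs_n^{-1/2}\big(\eta_n^2s_n+\ln(2/\eta_n)\big)^{1/2}\leq C\eta_n^{3/4}.
\]
Summing over $n$, we get $\E\sup_z\|UDz-\xi_0\|\leq CK^{-1/2}$. Finally $\xi_0\in\cK(C)$, so $\|\xi_0\|_4^4\leq C/N$ and $\|\xi_0\|_{(s)}\leq C(s/N)^{1/4}$.
\end{proof}

We apply this to the Minkowski sum
\[
\cC(V):=\sum_{m\geq K}m\,\conv\big\{[Vy]_{2^m}:y\in\cB(m^{-14})\big\},
\]
which is compact, convex and symmetric.

\begin{lemma}[Entropy bound]\label{lem:thin}
If $K\geq K_0(\kappa)$, then $\cC(V)$ is $K$-thin.
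\end{lemma}
\begin{proof}
Fix $s=s_n$ and $\lambda,\eta\in(0,1]$. All balls are taken for $\|\cdot\|_{(s)}$. Any $y\in\cB(\lambda)$ is the mean of a random vector with values in $\{0,\pm\lambda\sqrt Ne_i\}$. Let $\hat y$ be the average of $p$ independent copies. Each entry of $V(\hat y-y)$ is sub-Gaussian with variance $\kappa^2\lambda^2/p$, so
\[
\E\|V(\hat y-y)\|_{(s)}^2\leq C_1\lambda^2s\ln(eN/s)/p
\]
for some $C_1\geq\kappa^2$. Let $p_0:=C_1\lambda^2\eta^{-2}s\ln(eN/s)$. If $p_0\leq1$, then $\|Vy\|_{(s)}\leq\kappa\lambda\sqrt s\leq\eta$ for all $y$. Otherwise take $p=\lceil p_0\rceil$, and note that $\hat y$ has at most $\binom{2N+p}{p}$ possible values. In both cases $V\cB(\lambda)$ is covered by at most $\exp(Cs\lambda^2\eta^{-2}\ln^2(eN/(s\lambda)))$ balls of radius $\eta$.

Clipping is a contraction, so the same holds for the clipped set. After doubling the radius, the centres can be taken in that set, hence in the Euclidean unit ball. By sampling again, any convex combination of centres is within $\eta$ of an average of $\lceil\eta^{-2}\rceil$ of them. So the convex hull is covered by at most $\exp(Cs\lambda^2\eta^{-4}\ln^2(eN/(s\lambda)))$ balls of radius $3\eta$.

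For $m>n/4$ take $\lambda=m^{-14}$ and $\eta=m^{-5}$. The logarithm is then at most $Cm$, and the $m$-th summand of $\cC(V)$ is covered by at most $\exp(Csm^{-6})$ balls of radius $3m^{-4}$. All these $m$ are at least $\max(K,n/4)\geq(K+n)/5$. Summands with $m\leq n/4$ exist only if $n\geq4K$. Their elements have norm at most $m2^m\sqrt{s/N}$, which sums to at most $Cn2^{-n/4}$. Altogether $\cC(V)$ is covered by at most $\exp(Cs(K+n)^{-5})$ balls of radius $C(K+n)^{-3}$. This suffices when $K$ is large.
\end{proof}

\begin{lemma}[Removal of large entries]\label{lem:removal}
Let $K\geq K_0$, $t:=(2K)^{14}$ and $\|u\|,\|v\|\leq1$. Suppose that $|f\cdot u|\leq1$ for all $f\in\cC(V)$ and $|f\cdot v|\leq1$ for all $f\in\cC(V^\T)$. Then there is an integer $m\in[K,2K)$ such that
\[
\big|u\cdot Vv-[u]_t\cdot V[v]_{2^m}\big|\leq CK^{-1/3}.
\]
\end{lemma}
\begin{proof}
For $h=2^m/\sqrt N$ let $\gamma_m(v):=\sum_k\min(|v_k|^3/h,\,h|v_k|)$. Then $\gamma_m(v)\leq1$ and $\sum_m\gamma_m(v)\leq4$. For $\|z\|\leq1$ we claim that
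\begin{equation}\label{eq:commute}
\big|z\cdot[v]_{2^m}-[z]_{2^m}\cdot v\big|\leq3\gamma_m(v)^{1/3}.
\end{equation}
An index with $|v_k|\leq h$ contributes at most $|z_kv_k|\one\{|z_k|>h\}\leq|z_k|^{4/3}|v_k|h^{-1/3}$. By H\"older's inequality these terms add up to at most $\gamma_m^{1/3}$. An index with $|v_k|>h$ contributes at most $h|z_k|+h|v_k|$, and these add up to at most $\gamma_m^{1/2}+\gamma_m$. This proves \eqref{eq:commute}.

For $i\geq1$ choose $m_i\in[2^{i-1}K,2^iK)$ with $\gamma_{m_i}(u)+\gamma_{m_i}(v)\leq16/(2^iK)$. Put $u^i:=u-[u]_{2^{m_i}}$ and $v^i:=v-[v]_{2^{m_i}}$, which vanish for large $i$. For $y\in\cB(m_i^{-14})$ the assumption bounds $|[V^\T y]_{2^{m_i}}\cdot v|$ and $|[Vy]_{2^{m_i}}\cdot u|$ by $1/m_i$. With \eqref{eq:commute} this gives
\begin{equation}\label{eq:key}
|y\cdot V(v-v^i)|+|(u-u^i)\cdot Vy|\leq C(2^iK)^{-1/3}\qquad\text{for all }y\in\cB(m_i^{-14}).
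\end{equation}
Now write
\begin{align*}
u\cdot Vv-[u]_t\cdot V(v-v^1)={}&(u-[u]_t)\cdot V(v-v^1)+(u-u^1)\cdot Vv^1\\
&+\sum_{i\geq1}\Big(u^i\cdot V(v^i-v^{i+1})+(u^i-u^{i+1})\cdot Vv^{i+1}\Big).
\end{align*}
We have $u-[u]_t\in\cB(m_1^{-14})$. Also $u^i,v^i\in\cB(2^{-m_i})\subseteq\cB(m_{i+1}^{-14})$, because $m_{i+1}<4m_i$ and $K$ is large. Writing $v^i-v^{i+1}=(v-v^{i+1})-(v-v^i)$, and likewise for $u$, we see that \eqref{eq:key} bounds every term. The bounds sum to $CK^{-1/3}$, and we take $m=m_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $\delta:=s/N$ and $K:=\lceil\delta^{-1/30}\rceil$. We may assume $K\geq K_0$, as otherwise the bound is trivial. For $s$-sparse unit vectors $a,b$ put $u:=D_3U_3^\T a$, $v:=D_2U_1b$ and $V:=U_2$. We must bound $u\cdot Vv$.

Let $z$ be the Euclidean projection of $v$ on $\cC(V^\T)$, so that $(f-z)\cdot(v-z)\leq0$ for all $f$ in this set. Taking $f=0$ gives $\|z\|^2\leq z\cdot v$, whence $\|z\|\leq1$ and $\|v-z\|\leq1$. It follows that $|f\cdot(v-z)|\leq1$ on $\cC(V^\T)$. Moreover
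\[
\|z\|^2\leq(U_1^\T D_2z)\cdot b\leq\epsilon_1:=\sup\big\{\|U_1^\T D_2f\|_{(s)}:f\in\cC(V^\T),\ \|f\|\leq1\big\}.
\]
Likewise, the projection $z'$ of $u$ on $\cC(V)$ has $\|z'\|^2\leq\epsilon_2$, where $\epsilon_2$ is defined with $U_3D_3$ and $\cC(V)$. We apply Lemma \ref{lem:removal} to $u-z'$ and $v-z$. As clipping is a contraction,
\[
|u\cdot Vv|\leq2\sqrt{\epsilon_1}+2\sqrt{\epsilon_2}+CK^{-1/3}+\max_{K\leq m<2K}\big|[u]_t\cdot V[v]_{2^m}\big| .
\]
By Lemmas \ref{lem:spread} and \ref{lem:thin}, the first three terms have mean at most $C\delta^{1/120}$. In the last one, $[u]_t=D_3[U_3^\T a]_t$. So, given $D_2$, each scalar product is a sum of independent signs whose coefficients have Euclidean norm at most $t/\sqrt N$. It is also $1$-Lipschitz in $a$ and in $b$. The $s$-sparse unit vectors have a $\delta$-net of cardinality $\exp(Cs\ln(e/\delta))$. Hence the supremum of the last term over $a,b$ has mean at most $2\delta+Ct\sqrt{\delta\ln(e/\delta)}\leq C\delta^{1/120}$.
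\end{proof}

\subsection{Uniform normal approximation along the product}

We can now show that, for every vector $x$, the entries of $\sqrt NO_jx$ look normal for most $j$. Define
\[
\Phi(x):=\frac1N\sum_{k\leq N}e^{\mathrm{i}\sqrt Nx_k}-e^{-\|x\|^2/2}.
\]
This function is $2$-Lipschitz and bounded by $2$.

\begin{proposition}[Normal entries]\label{prop:normal}
Assume Hypothesis \ref{hyp:flat} and $\ell_N\to\infty$. Then for every $M\geq1$,
\[
\lim_{N\to\infty}\E\sup_{\|x\|\leq M}\Big|\frac1\ell\sum_{j=0}^{\ell-1}\Phi(O_jx)\Big|=0 .
\]
\end{proposition}
\begin{proof}
We first control large entries. Let $s=\delta N\in[1,N]$ and $j\geq i+4$. Then $O_jO_i^\T=VD_{i+4}WD_{i+1}$ with independent factors, where $V$ is orthogonal and $W$ is as in Proposition \ref{prop:up}. For $s$-sparse unit vectors $a,b$, split $y:=WD_{i+1}b$ into $[y]_{\delta^{-1/4}}$ and a remainder. The remainder has norm at most $\|W\|_{(s',s')}$ with $s':=\sqrt\delta N$. The clipped part contributes to $a\cdot VD_{i+4}y$ a sum of independent signs with coefficient norm at most $\delta^{-1/4}/\sqrt N$. The net used above then gives $\E\|O_jO_i^\T\|_{(s,s)}\leq C\delta^{1/240}$. By duality, with $b_j$ ranging over $s$-sparse unit vectors,
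\begin{equation}\label{eq:deloc}
\E\sup_{\|x\|\leq1}\Big(\frac1\ell\sum_{j<\ell}\|O_jx\|_{(s)}\Big)^2=\E\sup_{(b_j)}\Big\|\frac1\ell\sum_{j<\ell}O_j^\T b_j\Big\|^2\leq\frac7\ell+C\delta^{1/240}.
\end{equation}

Fix $t>M$. For $\|x\|\leq M$ and $1\leq j\leq\ell$ set $y_j:=[O_{j-1}x]_t$. Then
\[
|\Phi(O_jx)-\Phi(U_jD_jy_j)|\leq2\|O_{j-1}x\|_{(M^2N/t^2)},
\]
and \eqref{eq:deloc} controls the average of these errors uniformly in $x$.

Now condition on $D_1,\dots,D_{j-1}$, which fixes $y=y_j$, and write $U=U_j$. The $k$-th exponential in $\Phi(UD_jy)$ has mean $\prod_i\cos(\sqrt NU_{ki}y_i)$. This is within $\kappa^4t^2M^2/N$ of $e^{-\nu_k/2}$, where $\nu_k:=N\sum_iU_{ki}^2y_i^2$. Hypothesis \ref{hyp:flat} gives $N^{-1}\sum_k|\nu_k-\|y\|^2|\leq\sqrt N\zeta_N\|y\|_4^2\leq\zeta_NtM$. So the conditional mean of $\Phi(UD_jy)$ is $o(1)$, uniformly in $x$ and $j$.

For the fluctuations, add $\|\xi\|^2/2$ to the real or imaginary part of $N^{-1}\sum_ke^{\mathrm{i}\sqrt N\xi_k}$, and substitute $\xi=U\diag(d)y$. This gives a convex function of $d\in[-1,1]^N$ with Lipschitz constant at most $2Mt/\sqrt N$. The added term is constant on $\{\pm1\}^N$. By \eqref{eq:talagrand}, the centred variables $\Phi(U_jD_jy_j)$ are thus martingale differences that are conditionally sub-Gaussian with variance $CM^2t^2/N$. Their average is sub-Gaussian with variance $CM^2t^2/(\ell N)$.

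The function $x\mapsto\ell^{-1}\sum_j\Phi(O_jx)$ is $2$-Lipschitz, so we may restrict it to an $\eps$-net of cardinality $(3M/\eps)^N$, with $\eps<1$. Shifting the index $j$ by one costs $4/\ell$. The expectation in the statement is therefore at most
\[
2\eps+CM\big(\ell^{-1}+(M/t)^{1/120}\big)^{1/2}+CMt\big(\ell^{-1}\ln(3M/\eps)\big)^{1/2}+o(1).
\]
Let $N\to\infty$, and then $t\to\infty$ and $\eps\to0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:cavity} and \ref{thm:fast} by the cavity method}

Assume (a)--(c), and let $G\in\R^N$ be standard normal. The reflection changes $NF$ by a function of $g$. We integrate this function by parts as if $g$ were normal, and then exchange the disorders before and after the reflection. What comes out is the generator $\cL$ of the heat flow.

\begin{lemma}[Cavity fields]\label{lem:fields}
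If $\phi:\R^n\to\R$ is continuous with at most quadratic growth, then for every $M>0$,
\[
\E\sup_{\Xi\in\R^{N\times n},\,\|\Xi\|\leq M}\big|\E[\phi(\Xi^\T g)\,|\,O]-\E\phi(\Xi^\T G)\big|\to0 .
\]
\end{lemma}
\begin{proof}
For smooth $\phi$ with compact support this follows from (c) by Fourier inversion and dominated convergence. Uniform approximation extends it to continuous $\phi$ with compact support. By (b) it holds for $1+\|z\|^2$, hence for $(1+\|z\|^2)(1-\chi(z))$ with $\chi$ a continuous cutoff. A multiple of the last function dominates $|\phi|(1-\chi)$. Its Gaussian mean is small, uniformly in $\Xi$, when $\chi=1$ on a large ball.
\end{proof}

\begin{proposition}[Approximate stationarity]\label{prop:stat}
For all $r,L$ we have $\E\,\cL(\varphi\circ F)(O)\to0$, uniformly over $F\in\cF(r,L)$ and over smooth $\varphi:\R\to\R$ with $|\varphi'|,|\varphi''|\leq1$.
\end{proposition}
\begin{proof}
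Fix an arbitrary sequence of pairs $(F,\varphi)$. Let $O':=OR$, and let $\pi,\pi'$ be the Gibbs measures at $O,O'$. By (a), the triples $(O,O',g)$ and $(O',O,g)$ have the same law. Define
\[
z_\tau:=(X_\tau^\T g,\ Y_\tau^\T Og)\in\R^{2r},\qquad\rho_\tau:=\|z_\tau\|^2,\qquad q_\tau:=-2g^\T A_\tau g=-2(X_\tau^\T g)\cdot(Y_\tau^\T Og).
\]
Then $NE_\tau(O')=NE_\tau(O)+q_\tau$, so $\pi'$ is proportional to $e^q\pi$. Also $|q_\tau|\leq\rho_\tau\leq2L^2N$. Since $O'g=-Og$, the quantity $\rho_\tau$ is unchanged when $O$ and $O'$ are exchanged. Lemma \ref{lem:fields} thus gives, for $T\geq0$,
\begin{equation}\label{eq:tail}
\limsup_N\E\,\pi'\big((1+\rho)\one_{\rho\geq T}\big)=\limsup_N\E\,\pi\big((1+\rho)\one_{\rho\geq T}\big)\leq Ce^{-c_0T}
\end{equation}
with $c_0=c_0(r,L)>0$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
-\pi(\rho)\leq\ln\pi(e^q)=N\big(F(O')-F(O)\big)\leq\pi'(\rho).
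\end{equation}

\emph{Step 1: integration by parts.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $T\geq1$ put $q_\tau^T:=q_\tau\chi(\rho_\tau/T)$, and let $\pi_T$ be the probability measure proportional to $e^{q^T}\pi$. Freeze $O$, regard these as functions of $g\in\R^N$, and let $\mathcal G:=\Delta-g\cdot\nabla$. Then
\[
\mathcal G\ln\pi(e^{q^T})=\pi_T^{\otimes2}(k^T),\qquad k^T_{\tau\tau'}:=\mathcal Gq_\tau^T+\tfrac12\|\nabla q_\tau^T-\nabla q_{\tau'}^T\|^2 .
\]
This function has mean zero when $g$ is replaced by $G$.

We have $q_\tau^T=Tf(z_\tau/\sqrt T)$ for a fixed smooth $f$ with compact support, so $|k^T|\leq CT$. The denominator of $\pi_T^{\otimes2}(k^T)$ is the square of $\pi(e^{q^T})\in[e^{-2T},e^{2T}]$. Approximate $x^{-2}$ uniformly on this interval by a polynomial. Then $\pi_T^{\otimes2}(k^T)$ is uniformly approximated by a finite sum of averages under powers $\pi^{\otimes n}$. Each integrand is a fixed bounded continuous function of $(z_{\tau_1},\dots,z_{\tau_n})$, times a bounded coefficient that does not depend on $g$. As $\pi$ depends only on $O$, Lemma \ref{lem:fields} applies to each term. Hence, for fixed $T$,
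\begin{equation}\label{eq:step1}
\E\big|\E[\pi_T^{\otimes2}(k^T)\,|\,O]\big|\to0 .
\end{equation}

\emph{Step 2: removal of the cutoff.} The measures $\pi_T$ and $\pi'$ are proportional on $\{\rho<T\}$. So their total variation distance $d_T$ is at most $\pi_T(\rho\geq T)+\pi'(\rho\geq T)$. From $e^{q^T}\leq1+e^q$ and \eqref{eq:jensen},
\[
\pi_T(\rho\geq T)\,\pi'(\rho<T)\leq e^{\pi(\rho)}\pi(\rho\geq T)+\pi'(\rho\geq T).
\]
Distinguishing whether $\pi'(\rho<T)\geq1/2$ or not, we obtain
\[
d_T\leq\one\{\pi(\rho)>c_0T/2\}+2e^{c_0T/2}\pi(\rho\geq T)+3\pi'(\rho\geq T).
\]
The indicator is at most $4(c_0T)^{-1}\pi(\rho\one_{\rho\geq c_0T/4})$. So \eqref{eq:tail} gives $\limsup_N\E\,d_T\leq Ce^{-cT}$.

Let $k$ be defined as $k^T$ but without the cutoff. With $S_\tau:=A_\tau+A_\tau^\T$,
\begin{equation}\label{eq:k}
k_{\tau\tau'}=-4\Tr A_\tau+4g^\T A_\tau g+2\|(S_\tau-S_{\tau'})g\|^2 .
\end{equation}
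We have $|k_{\tau\tau'}|\leq C(1+\rho_\tau+\rho_{\tau'})$, and $k=k^T$ when $\rho_\tau,\rho_{\tau'}<T$. Therefore
\[
\big|\pi_T^{\otimes2}(k^T)-\pi'^{\otimes2}(k)\big|\leq CTd_T+C\pi'(\rho\one_{\rho\geq T}).
\]
Using \eqref{eq:step1} and then letting $T\to\infty$, we find $\E[\varphi'(F(O))\,\pi'^{\otimes2}(k)]\to0$. By \eqref{eq:jensen}, $\E|F(O')-F(O)|\leq C/N$. Together with the uniform integrability in \eqref{eq:tail}, this yields
\begin{equation}\label{eq:step2}
\E\big[\varphi'(F(O'))\,\pi'^{\otimes2}(k)\big]\to0 .
\end{equation}

\emph{Step 3: exchange of the two disorders.} Exchanging $O$ and $O'$ turns \eqref{eq:step2} into $\E[\varphi'(F(O))\,\pi^{\otimes2}(k')]\to0$, where $k'$ is \eqref{eq:k} with each $A_\tau$ replaced by $RA_\tau$. Since $Rg=-g$,
\[
\Tr(RA_\tau)=\Tr A_\tau+\frac{q_\tau}N,\qquad g^\T RA_\tau g=-g^\T A_\tau g,\qquad(RA_\tau+A_\tau^\T R)g=B_\tau g+\frac{q_\tau}Ng .
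\]
The vector $B_\tau g$ is orthogonal to $g$, so
\[
k'_{\tau\tau'}=-4\Tr A_\tau-4g^\T A_\tau g+2\|(B_\tau-B_{\tau'})g\|^2+\frac{2(q_\tau-q_{\tau'})^2-4q_\tau}{N}.
\]
The last term vanishes in mean, by \eqref{eq:tail} and $\rho\leq2L^2N$. By (b), the conditional mean given $O$ of the other terms, averaged under $\pi^{\otimes2}$, is
\[
-8\pi(\Tr A_\tau)+2\pi^{\otimes2}\big(\|B_\tau-B_{\tau'}\|^2\big).
\]
By \eqref{eq:LF} this is within $C/N$ of $8\cL F(O)$. Finally, $|\cL(\varphi\circ F)-\varphi'(F)\cL F|\leq N^{-1}\sum_{i<j}(\partial_{ij}F)^2\leq C/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cavity}]
Let $F\in\cF(r,L)$ and $\varphi(x):=(1+(x-\E F(Q))^2)^{1/2}-1$, and take $(W_t)$ independent of $O$. Since $\cL$ commutes with translations,
\[
\E\varphi(F(OW_t))-\E\varphi(F(O))=\int_0^t\E\,\cL\big(\varphi\circ F(\cdot\,W_u)\big)(O)\,du .
\]
Each $F(\cdot\,W_u)$ is in $\cF(r,L)$. So by Proposition \ref{prop:stat} the right side tends to $0$ for fixed $t$, uniformly in $F$. Using the coupling of Lemma \ref{lem:flow}(ii), independently of $O$,
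\[
\E\varphi(F(OW_t))\leq L^2\,\E\|W_t-Q^+\|_\op+\E|F(OQ^+)-\E F(Q)| .
\]
Given $O$, the matrix $OQ^+$ is uniform on a component of $\ON$. So the last term is at most $C/\sqrt N$ by Lemma \ref{lem:flow}(i). Letting $N\to\infty$ and then $t\to\infty$ gives $\sup_F\E\varphi(F(O))\to0$. By Jensen's inequality, $\sup_F\E|F(O)-\E F(Q)|\to0$, and Lemma \ref{lem:linear} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Suppose that $\ell_N\to\infty$. Choose $(j,k)$ uniformly in $\{0,\dots,\ell-1\}\times\{1,\dots,N\}$, independently of the signs, and put $g:=\sqrt NO_j^\T e_k$. Then $R=O_j^\T(I-2e_ke_k^\T)O_j$. So $O_\ell R$ is the product \eqref{eq:fast} with the $k$-th sign of $D_{j+1}$ flipped. The flip preserves the law of the signs and does not change $g$, which proves (a). Given all the signs, $gg^\T$ has mean $I$, and $e^{\mathrm{i}g\cdot x}-e^{-\|x\|^2/2}$ has mean $\ell^{-1}\sum_{j<\ell}\Phi(O_jx)$. This proves (b), and (c) follows from Proposition \ref{prop:normal} and Jensen's inequality. Theorem \ref{thm:cavity} applies.

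Conversely, let $O$ be any random orthogonal matrix with at most $2^{\ell N}$ possible values, where $N\geq2$. Let $\mathcal Y$ be the set of possible values of $\sqrt NOe_1$. Consider the $(1,1)$-model with $P=\delta_{\sqrt Ne_1}$ and $H(\sigma,y)=-\sqrt N\dist(y,\mathcal Y)$. Then $f_N(O)=0$. The vector $Qe_1$ falls within $\eps:=4^{-\ell-1}$ of a given unit vector with probability at most $\eps^{N-1}$, and $2^{\ell N}\eps^{N-1}\leq1/2$. Hence $\E f_N(Q)\leq-\eps/2$. So $O$ is not in the Haar class if $\ell$ stays bounded along a subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moments} by polynomial approximation and fractional moments}

Assume \eqref{eq:dom} and fix $r,L$. We first bound the indicator of a low maximum by a sum of squares of degree proportional to $N$. We then express fractional moments of $Z$ through such indicators. For data as in \eqref{eq:linear}, write $\bar E:=\max_\tau(E_\tau+b_\tau)$.

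\begin{lemma}[Transfer of lower tails]\label{lem:transfer}
Let $\eps,\Gamma>0$. For $N$ large, uniformly over the data in \eqref{eq:linear} and over the weights $w=1$ and $w=e^{NE_{\tau_0}}$, $\tau_0\in\cT$,
\[
\E\big[w\one_{\bar E\leq0}\big](O)\leq e^{\eps N}\,\E\big[w\one_{\bar E\leq2\eps}\big](Q)+e^{-\Gamma N}.
\]
\end{lemma}
\begin{proof}
Let $\vartheta:=e^{-(\Gamma+L+L^2)N}$. We say that a polynomial has \emph{linear degree} if its degree is at most $N$ times a constant depending on $r,L,\eps,\Gamma$.

Partition $\{\bar E>2\eps\}$ into measurable sets $\mathcal A_\tau\subseteq\{E_\tau+b_\tau>2\eps\}$. For $0<t\leq1$ let $\psi_\tau:=P_t\one_{\mathcal A_\tau}$ and $\psi_*:=1-\sum_\tau\psi_\tau=P_t\one_{\bar E\leq2\eps}$. By Markov's inequality and Lemma \ref{lem:flow}(iii) with $\lambda=t^{-1/2}$,
\[
\psi_\tau\leq\exp\big(-N(\eps t^{-1/2}-C)\big)\qquad\text{on }\{E_\tau+b_\tau\leq\eps\}.
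\]
Fix $t$, independent of $N$, so small that this bound is at most $\vartheta$ and that $P_tw\leq e^{\eps N/2}w$. We need three kinds of polynomials of linear degree.
\begin{itemize}
\item By Lemma \ref{lem:flow}(iv), there are $p_\tau$ with $\|p_\tau-\psi_\tau\|_{L^2}\leq\vartheta$.
\item There are $\chi_\tau$ with values in $[0,1]$ on $\ON$, such that $\chi_\tau\leq\vartheta$ on $\{E_\tau+b_\tau\leq0\}$ and $\chi_\tau\geq1-\vartheta$ on $\{E_\tau+b_\tau\geq\eps\}$. To get them, evaluate at $E_\tau$ a Bernstein polynomial of $x\mapsto\one\{x+b_\tau\geq\eps/2\}$ on $[-L^2,L^2]$, and use Hoeffding's inequality.
\item A truncated Taylor series of $\frac32\sqrt w$ gives $u$ with $w\leq u^2\leq4w$.
\end{itemize}
Set $p:=1-\sum_\tau\chi_\tau p_\tau$. Since $0\leq(1-\chi_\tau)\psi_\tau\leq\vartheta$ everywhere, $\|p-\psi_*\|_{L^2}\leq2|\cT|\vartheta$. On $\{\bar E\leq0\}$ every $\chi_\tau$ is at most $\vartheta$, so $1\leq|p|+\vartheta\sum_\tau|p_\tau|$ there. Thus, on all of $\ON$,
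\[
w\one_{\bar E\leq0}\leq2(up)^2+2\vartheta^2|\cT|\sum_\tau(up_\tau)^2 .
\]
For large $N$, \eqref{eq:dom} applies to each of these squares. We obtain
\[
\E\big[w\one_{\bar E\leq0}\big](O)\leq Ce^{\eps_NN}\Big(\E[w\psi_*^2](Q)+e^{L^2N}|\cT|^2\vartheta^2\Big).
\]
The second term in the bracket is at most $e^{-2\Gamma N}$. For the first, $\psi_*^2\leq\psi_*$ and $P_t$ is self-adjoint, so $\E[w\psi_*^2](Q)\leq\E[(P_tw)\one_{\bar E\leq2\eps}](Q)\leq e^{\eps N/2}\E[w\one_{\bar E\leq2\eps}](Q)$.
\end{proof}

Let $F=N^{-1}\ln Z\in\cF(r,L)$. Adding a constant to $F$, we may assume $\max_\tau b_\tau=0$, so that $e^{-L^2N}\leq Z\leq e^{(L+L^2)N}$. Let $x>0$, and let $(\xi_\tau)$ be independent standard exponential variables. If $b_\tau$ is replaced by $b_\tau+N^{-1}\ln(x/\xi_\tau)$, the event $\{\bar E\leq y\}$ has $\xi$-probability $\exp(-xe^{-Ny}Z)$. Lemma \ref{lem:transfer} is uniform in $(b_\tau)$, so averaging it over $\xi$ gives
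\[
\E\big[we^{-xZ}\big](O)\leq e^{\eps N}\,\E\big[w\exp(-xe^{-2\eps N}Z)\big](Q)+e^{-\Gamma N}.
\]
Fix $\alpha\in(0,1)$, multiply by $x^{\alpha-1}$ and integrate over $0<x<e^{L^2N}$. On the left, the integral of $x^{\alpha-1}e^{-xZ}$ is at least its part over $x<1/Z$, hence at least $Z^{-\alpha}/e$. On the right, we extend the first integral to $(0,\infty)$, where it equals a constant times $e^{2\alpha\eps N}Z^{-\alpha}$. As $wZ^{-\alpha}\geq e^{-CN}$, the additive error is absorbed when $\Gamma$ is large. So, for large $N$,
\[
\E[wZ^{-\alpha}](O)\leq e^{4\eps N}\,\E[wZ^{-\alpha}](Q).
\]

Let $m\in(0,1)$. Apply this first with $w=1$ and $\alpha=m$. Then apply it with $w=e^{NE_\tau}$ and $\alpha=1-m$, multiply by $e^{Nb_\tau}$ and sum over $\tau$. The two choices give
\[
\E Z(O)^{\pm m}\leq e^{4\eps N}\,\E Z(Q)^{\pm m}.
\]
By Jensen's inequality and Lemma \ref{lem:flow}(i), uniformly in $F$,
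\[
\E|F(O)-\E F(Q)|\leq\frac1{mN}\ln\E\,e^{mN|F(O)-\E F(Q)|}\leq\frac{4\eps}m+Cm+\frac C{mN}.
\]
Let $N\to\infty$, then $\eps\to0$ and finally $m\to0$. Lemma \ref{lem:linear} completes the proof of Theorem \ref{thm:moments}. \qed

\begin{thebibliography}{99}
\small

\bibitem{ailonchazelle} N. Ailon and B. Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.}, 39(1):302--322, 2009.

\bibitem{ailonliberty} N. Ailon and E. Liberty. Fast dimension reduction using Rademacher series on dual BCH codes. \emph{Discrete Comput. Geom.}, 42(4):615--630, 2009.

\bibitem{ailonrauhut} N. Ailon and H. Rauhut. Fast and RIP-optimal transforms. \emph{Discrete Comput. Geom.}, 52(4):780--798, 2014.

\bibitem{andersonfarrell} G. W. Anderson and B. Farrell. Asymptotically liberating sequences of random unitary matrices. \emph{Adv. Math.}, 255:381--413, 2014.

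\bibitem{barbiersaenz} J. Barbier and M. S\'aenz. Marginals of a spherical spin glass model with correlated disorder. arXiv preprint, 2021.

\bibitem{bazzi} L. Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.}, 38(6):2220--2272, 2009.

\bibitem{bhattacharyasen} B. B. Bhattacharya and S. Sen. High temperature asymptotics of orthogonal mean-field spin glasses. \emph{J. Stat. Phys.}, 162(1):63--80, 2016.

\bibitem{braverman} M. Braverman. Polylogarithmic independence fools $AC^0$ circuits. \emph{J. ACM}, 57(5), 2010.

\bibitem{carmonahu} P. Carmona and Y. Hu. Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42(2):215--222, 2006.

\bibitem{chatterjee} S. Chatterjee. A simple invariance theorem. arXiv:math/0508213, 2005.

\bibitem{chatterjeemeckes} S. Chatterjee and E. Meckes. Multivariate normal approximation using exchangeable pairs. arXiv:math/0701464, 2007.

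\bibitem{cherapanamjerinelson} Y. Cherapanamjeri and J. Nelson. Uniform approximations for randomized Hadamard transforms with applications. arXiv:2203.01599, 2022.

\bibitem{dudejalusen} R. Dudeja, Y. M. Lu and S. Sen. Universality of approximate message passing with semi-random matrices. arXiv:2204.04281, 2022.

\bibitem{dudejasenlu} R. Dudeja, S. Sen and Y. M. Lu. Spectral universality of regularized linear regression with nearly deterministic sensing matrices. arXiv:2208.02753, 2022.

\bibitem{fanetal} Z. Fan, T. Misiakiewicz, L. Wang and G. G. Wen. Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model. arXiv:2607.10102, 2026.

\bibitem{fanwu} Z. Fan and Y. Wu. The replica-symmetric free energy for Ising spin glasses with orthogonally invariant couplings. \emph{Probab. Theory Related Fields}, 2024. arXiv:2105.02797.

\bibitem{fulman} J. Fulman. Stein's method, heat kernel, and traces of powers of elements of compact Lie groups. arXiv:1005.1306, 2010.

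\bibitem{goodmanwallach} R. Goodman and N. R. Wallach. \emph{Symmetry, Representations, and Invariants}. Springer, 2009.

\bibitem{gorini} N. Gorini, C. Jones, D. Kunisky and L. Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729, 2026.

\bibitem{guerra} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.}, 233(1):1--12, 2003.

\bibitem{ledoux} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{mpr} E. Marinari, G. Parisi and F. Ritort. Replica field theory for deterministic models. II. A non-random spin glass with glassy behaviour. \emph{J. Phys. A}, 27(23):7647--7668, 1994.

\bibitem{meckes} E. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.

\bibitem{openai} OpenAI. All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, github.com/openai/math, 2026.

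\bibitem{parisipotters} G. Parisi and M. Potters. Mean-field equations for spin models with orthogonal interaction matrices. \emph{J. Phys. A}, 28(18):5267, 1995.

\bibitem{razborov} A. Razborov. A simple proof of Bazzi's theorem. \emph{ACM Trans. Comput. Theory}, 1(1), 2009.

\bibitem{vonrenessesturm} M.-K. von Renesse and K.-T. Sturm. Transport inequalities, gradient estimates, entropy and Ricci curvature. \emph{Comm. Pure Appl. Math.}, 58(7):923--940, 2005.

\bibitem{rudelsonvershynin} M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.}, 61(8):1025--1045, 2008.

\bibitem{sawhneysellke} M. Sawhney and M. Sellke. Free energy universality of spherical spin glasses. arXiv:2408.13701, 2024.

\bibitem{talagrand88} M. Talagrand. An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities. \emph{Proc. Amer. Math. Soc.}, 104(3):905--909, 1988.

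\bibitem{talagrand06} M. Talagrand. The Parisi formula. \emph{Ann. of Math.}, 163(1):221--263, 2006.

\bibitem{wangzhongfan} T. Wang, X. Zhong and Z. Fan. Universality of approximate message passing algorithms and tensor networks. \emph{Ann. Appl. Probab.}, 34(4), 2024.

\bibitem{zilcamendelson} T. Zilca and G. Mendelson. Approximating uniform random rotations by two-stage structured Hadamard rotations in high dimensions. arXiv:2604.23418, 2026.

\end{thebibliography}
\end{document}
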